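# The X-ray law for scattering phases: rough potentials, strong coupling and all short-range tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulger and Pushnitski proved that, at high energy $k^2$, the rescaled scattering phases of a fixed continuous potential $V=O(|x|^{-1-\varepsilon})$ are distributed like the X-ray transform of $V$. We extend this law to a class of unbounded measurable potentials that contains the endpoint space $L^{(d+1)/2}$, and to all coupling constants $g=O(k)$. For potentials asymptotically homogeneous of degree $-\alpha$ we prove a law that is joint in the energy, the coupling and the size of the phases. It extends the semiclassical theorem of Gell-Redman and Hassell from $\alpha>d$ to all $\alpha>1$, with no smoothness assumption when $\alpha<4$.

## 1. Introduction

Let $d\ge2$. All potentials are real. We write $S(k;Q)$ for the scattering matrix of $-\Delta+Q$ at energy $k^2$. It is unitary on $L^2(\mathbb S^{d-1})$, and its eigenvalues $e^{i\theta_j}$, with $\theta_j\in[-\pi,\pi)$, accumulate only at $1$.

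Parametrise oriented lines by $\ell=(\omega,\eta)$, where $\omega\in\mathbb S^{d-1}$ and $\eta\in\omega^\perp$. Put
$$
d\nu=(2\pi)^{1-d}\,d\eta\,d\omega,\qquad X_V(\ell)=-\frac12\int_{\mathbb R}V(\eta+t\omega)\,dt .
$$

### 1.1. Previous results

Bulger and Pushnitski [BP1] proved that the phases of $S(k;V)$ satisfy
$$
\lim_{k\to\infty}k^{1-d}\sum_j\psi(k\theta_j)=\int\psi(X_V)\,d\nu,\qquad \psi\in C_c^\infty(\mathbb R\setminus\{0\}),\tag{1.1}
$$
if $V$ is continuous and $|V|\le C\langle x\rangle^{-\rho}$ with $\rho>1$. The closest related results known to me are the following.

- For smooth potentials with symbol estimates on all derivatives, [BP2] gives a magnetic analogue of (1.1), and Nakamura [N] describes $S$ as a pseudodifferential operator.
- For $V\sim v(x/|x|)|x|^{-\alpha}$, Birman and Yafaev [BY] found the asymptotics of the small phases at fixed energy. As noted in [BP1], neither that result nor (1.1) implies the other.
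- Gell-Redman and Hassell [GH] found the limiting distribution for $S(k;k^2V)$. They assume that $V$ is smooth, that $V=v(x/|x|)|x|^{-\alpha}+O(|x|^{-\alpha-\varepsilon})$ with estimates on all derivatives, and that $\alpha>d$.
- With growing coupling, Sobolev and Yafaev [SY] treated the phases of central potentials. Yafaev [Y1, Y2] treated the forward amplitude and the total cross-section.
- For $V\in L^p$ with $d/2\le p\le(d+1)/2$ and $p>1$, Ionescu and Schlag [IS] proved asymptotic completeness. Frank and Sabin [FS] proved Schatten upper bounds on $S-I$ for $L^p$ potentials.

### 1.2. New results

Let $\Omega_0=\{|x|<1\}$ and $\Omega_j=\{2^{j-1}\le|x|<2^j\}$ for $j\geq 1$. Let $\mathcal Y$ be the space with norm $\sum_j2^j\|V\|_{L^\infty(\Omega_j)}$. Put $p_0=d/2$ if $d\ge3$, and let $p_0\in(1,3/2]$ be arbitrary if $d=2$. Our class of potentials is
$$
\mathcal V=\mathcal Y+L^{p_0}+L^{(d+1)/2},
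$$
with the usual norm of a sum of Banach spaces. It contains $L^p$ for $p_0\le p\le(d+1)/2$. It also contains every measurable $V$ with $|V(x)|\le m(|x|)$, where $m$ is bounded, nonincreasing and integrable on $(0,\infty)$.

**Definition.** Let $k_n\to\infty$ and $0<\tau_n\to\tau\in[0,\infty)$. Unitary operators $S_n$ with eigenvalues $e^{i\theta_{n,j}}$ *obey the X-ray law with data $(k_n,\tau_n,U)$* if the following holds.

- If $\tau=0$, then for every bounded continuous $\psi$ on $\mathbb R$ vanishing near $0$,
$$k_n^{1-d}\sum_j\psi(\theta_{n,j}/\tau_n)\to\int\psi(X_U)\,d\nu .$$
- If $\tau>0$, then for every continuous $\psi$ on the unit circle vanishing near $1$,
$$k_n^{1-d}\sum_j\psi(e^{i\theta_{n,j}})\to\int\psi(e^{i\tau X_U})\,d\nu .$$

**Theorem 1.** *Let $U_n\to U$ in $\mathcal V$, $k_n\to\infty$ and $0<\tau_n\to\tau\in[0,\infty)$. Then $\nu\{|X_U|>s\}<\infty$ for every $s>0$, and $S(k_n;\tau_nk_nU_n)$ obeys the X-ray law with data $(k_n,\tau_n,U)$.*

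Taking $U_n=V$ and $\tau_n=1/k_n$ gives (1.1) for every $V\in\mathcal V$. More generally, (1.1) holds for the potential $gV$, with $k\theta_j/g$ in place of $k\theta_j$, whenever $0<g=o(k)$. If $g/k\to\tau>0$, the Born approximation used in [BP1] fails, and the limit is the distribution of $\tau X_V$ wrapped around the circle.

**Sharpness.** Both decay conditions in $\mathcal V$ are optimal in their scales, because beyond them the right side of (1.1) can be undefined or infinite.

First, if $m\ge0$ is nonincreasing and not integrable at infinity, then the X-ray integral of $m(|x|)$ diverges on every line.

Second, write $x=(x_1,x')$ and consider the Knapp-type potential $V=\langle x\rangle^{-1}\mathbf 1_{\{|x'|^2<x_1\}}$. It belongs to $L^p$ for all $p>(d+1)/2$. For $R=16^j$, $j\geq1$, take the lines $x'=y+x_1\vartheta$ with
$$\tfrac14<R^{-1/2}|y|<\tfrac12,\qquad \tfrac18<R^{1/2}|\vartheta|<\tfrac14 .$$
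These families are disjoint and each has measure $\asymp1$. Each such line lies in the support of $V$ for $R\le x_1\le2R$, and meets it only where $x_1\asymp R$. Hence $c\le-X_V\le C$ on a set of infinite measure.

The second theorem goes beyond $g=O(k)$.

**Theorem 2.** *Let $\alpha>1$, $v\in L^\infty(\mathbb S^{d-1})$ and $U(x)=v(x/|x|)|x|^{-\alpha}$. Let $V\in L^\infty(\mathbb R^d)$ satisfy $V-U=o(|x|^{-\alpha})$ at infinity. Let $g_n,k_n,\tau_n>0$ with $\tau_n\to\tau\in[0,\infty)$, and suppose that*
$$
L_n:=\Big(\frac{g_n}{\tau_nk_n}\Big)^{1/(\alpha-1)}\to\infty,\qquad \kappa_n:=k_nL_n\to\infty .
$$
*Assume one of the following:*

*(a) $\alpha<2$;*

*(b) $\inf g_n>0$, $\inf k_n>0$ and $g_n=o(\kappa_n^{3/2})$;*

*(c) $\inf g_n>0$, $\inf k_n>0$, $g_n=o(\kappa_n^{2})$ and $|x\cdot\nabla V|\le C\langle x\rangle^{-\alpha}$.*

*Then $S(k_n;g_nV)$ obeys the X-ray law with data $(\kappa_n,\tau_n,U)$.*

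For $g_n=1$, case (b) shows that the Birman–Yafaev asymptotics hold uniformly in $k\ge1$ for phases of size $o(1/k)$. For fixed $k$ and $\tau_n=1$, the theorem gives the large coupling limit when $\alpha<5/2$, and when $\alpha<3$ under the derivative bound in (c).

Put $\gamma=(d-1)/(\alpha-1)$ and $c_\pm=\nu\{\pm X_U>1\}$. By homogeneity, $\nu\{\pm X_U>s\}=c_\pm s^{-\gamma}$. Taking $g=k^2$ and $\tau_n=1$, so that $\kappa=k^{\alpha/(\alpha-1)}$, gives the following extension of [GH].

**Corollary 3.** *Let $V$ be as in Theorem 2, with $\alpha>1$. If $\alpha\ge4$, assume also that $|x\cdot\nabla V|\le C\langle x\rangle^{-\alpha}$. For $0<s_1<s_2<2\pi$, let $\mathcal N(k)$ be the number of eigenvalues of $S(k;k^2V)$ in $\{e^{is}:s_1<s<s_2\}$. Then*
$$
\lim_{k\to\infty}k^{-\alpha\gamma}\mathcal N(k)=\gamma\sum_{m\ge0}\int_{s_1}^{s_2}\Big(\frac{c_+}{(2\pi m+s)^{\gamma+1}}+\frac{c_-}{(2\pi m+2\pi-s)^{\gamma+1}}\Big)ds .
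$$

No rate of convergence is claimed. I do not know whether the derivative bound is needed when $\alpha\ge4$.

### 1.3. Method and credits

At high energy the Birman–Schwinger operator becomes a Volterra operator on each line. This limit is in the spirit of the high-velocity method of Enss and Weder [EW]. We use it to solve the Lippmann–Schwinger equation modulo operators of small rank, with bounds that survive the passage to rough potentials.

Approximation up to small rank plus small norm is familiar from the Birman–Solomyak approach to spectral asymptotics and from the theory of Toeplitz sequences. The Carleman estimate in Section 5 adapts the energy method of Cardoso–Vodev [CV] and Datchev [D].

## 2. Preliminaries

Inner products are linear in the first argument, $B_r=\{|x|<r\}$, and $\mathfrak S^r$ is the Schatten class. Define
$$
G=k(-\Delta-k^2-i0)^{-1},\qquad (\Phi F)(\omega)=\frac1{\sqrt2}\Big(\frac k{2\pi}\Big)^{\frac{d-1}2}\int e^{-ik\omega\cdot x}F(x)\,dx .
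$$
Then $G-G^*=i\Phi^*\Phi$.

### 2.1. Quoted results

For $1<p\le(d+1)/2$ put $q=(d-1)p/(d-p)$, so that $q>p$.

**(T1)** (Agmon–Hörmander; see [H, Ch. XIV].) Let $\|F\|_{\mathcal B}=\sum_j2^{j/2}\|F\|_{L^2(\Omega_j)}$. The operators $G:\mathcal B\to\mathcal B^*$ and $\Phi:\mathcal B\to L^2(\mathbb S^{d-1})$ are bounded. By scaling, the bounds are uniform in $k\ge1$. For $F\in\mathcal B$,
$$
\lim_{R\to\infty}\frac1R\int_{B_R}\big(|GF|^2+k^{-2}|\nabla GF|^2\big)\,dx=\|\Phi F\|^2 .
$$

**(T2)** ([FS, Theorem 2].) For $k=1$, $\|a\Phi^*\|_{\mathfrak S^{2q}}\le C\|a\|_{2p}$.

**(T3)** For $p\in\{p_0,(d+1)/2\}$, $\|a(1-\Delta)^{-1/2}\|_{\mathfrak S^{2q}}\le C\|a\|_{2p}$. Indeed, the Kato–Seiler–Simon and Cwikel inequalities [S, Theorems 4.1, 4.2] give a bound in weak $\mathfrak S^{2p}$, and $q>p$.

**(T4)** (Macaev; see [GK, Ch. III].) Multiplication of Hilbert–Schmidt kernels on $\mathbb R^d\times\mathbb R^d$ by $\mathbf 1_{\{\pm(x_j-y_j)>0\}}$ is bounded in the $\mathfrak S^r$ norm for $1<r<\infty$.

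**(T5)** (Drury, Christ; see [C].) $\|X_V\|_{L^q(\nu)}\le C\|V\|_p$.

Clearly also $\|X_V\|_\infty\le C\|V\|_{\mathcal Y}$. Thus convergence in $\mathcal V$ implies convergence of the X-ray transforms in $\nu$-measure.

### 2.2. Uniform bounds

Let $\mathcal W$ be the space of real functions $a$ with $a^2\in\mathcal V$, with norm $[a]=\|a^2\|_{\mathcal V}^{1/2}$. Since $\mathcal V$ is a Banach lattice, $\|ab\|_{\mathcal V}\le[a][b]$.

Every $a\in\mathcal W$ can be written as $a_0+a_1+a_2$, where $|a_i|\le|a|$ and
$$
\|a_0^2\|_{\mathcal Y}+\|a_1^2\|_{p_0}+\|a_2^2\|_{(d+1)/2}\le C[a]^2 .\tag{2.1}
$$
To see this, write $a^2=V_0+V_1+V_2$ and partition $\mathbb R^d$ according to which $|V_i|$ is largest. The space $C_c^\infty$ is dense in $\mathcal W$, because the tails of $a_0^2$ tend to zero in $\mathcal Y$ and bounded compactly supported functions lie in $L^{2p_0}$.

For a bounded operator $A$ and $m\ge0$, put
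$$\rho_m(A)=\inf\{\|A-F\|:\operatorname{rank}F\le m\}.$$
Then
$$
\rho_{m+m'}(A+A')\le\rho_m(A)+\rho_{m'}(A'),\quad \rho_{m+m'}(AA')\le\rho_m(A)\rho_{m'}(A'),\quad \rho_m(A)\le m^{-1/r}\|A\|_{\mathfrak S^r}.\tag{2.2}
$$
Set
$$Y_a=a\Phi^*,\qquad K_{a,b}=aGb .$$

**Lemma 4.** *For $a,b\in\mathcal W$, the operators $Y_a$ and $K_{a,b}$ are compact. For $k\ge1$ and $t>0$,*
$$
\rho_{tk^{d-1}}(Y_a)\le C_t[a],\qquad \rho_{tk^{d-1}}(K_{a,b})\le C_t[a][b].
$$
*If $a,b\in C_c^\infty$, then $\|K_{a,b}\|_{\mathfrak S^{d+1}}^{d+1}=O(k^{d-1})$.*

*Proof.* It suffices to treat bounded compactly supported $a,b$, for which compactness is clear. Indeed, for $t<k^{1-d}$ the asserted bounds are operator norm bounds, and the operators extend to $\mathcal W$ by continuity.

Let $k=1$. Let $\xi^{(j)}$ be $\xi$ with its $j$th coordinate deleted, and put $\beta_j=(1-|\xi^{(j)}|^2)_+^{1/2}$. The function $1-\sum_j\beta_j^2$ is bounded and Lipschitz, and it vanishes on the unit sphere. Therefore
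$$
\frac1{|\xi|^2-1-i0}=m(\xi)+\sum_{j=1}^d\frac{\beta_j^2}{\xi_j^2-\beta_j^2-i0},\qquad |m(\xi)|\le C\langle\xi\rangle^{-2}.
$$
For $\pm x_j>0$, the convolution kernel of the $j$th summand is
$$
\frac i2(2\pi)^{1-d}\int\beta_je^{i\beta_j|x_j|+i\xi^{(j)}\cdot x^{(j)}}d\xi^{(j)}=\frac i2(2\pi)^{1-d}\int_{\mathbb S^{d-1}}(\omega_j)_\pm^2e^{i\omega\cdot x}d\omega .
$$
Let $\triangle_j^\pm$ be the truncations in (T4), and put $Z_a=k^{1/2}a(k^2-\Delta)^{-1/2}$. After rescaling we obtain, for every $k$,
$$
K_{a,b}=Z_aMZ_b^*+i\sum_{j,\pm}\triangle_j^\pm\big(Y_a(\omega_j)_\pm^2Y_b^*\big),\qquad\|M\|\le C .\tag{2.3}
$$

For $p\in\{p_0,(d+1)/2\}$, (T2), (T3) and scaling give
$$
\|Y_a\|_{\mathfrak S^{2q}}+\|Z_a\|_{\mathfrak S^{2q}}\le Ck^{-1/2}\|a(\cdot/k)\|_{2p}=Ck^{(d-1)/(2q)}\|a\|_{2p}.
$$
Moreover $\|aF\|_{\mathcal B}\le\|a^2\|_{\mathcal Y}^{1/2}\|F\|_2$, so (T1) gives $\|Y_a\|+\|Z_a\|\le C\|a^2\|_{\mathcal Y}^{1/2}$. We regard this as the case $q=\infty$.

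Split $a$ and $b$ as in (2.1). Take a piece of each, with exponents $q$ and $q'$, and put $1/r=1/(2q)+1/(2q')$. Then $r>1$, and the corresponding part of $K_{a,b}$ has $\mathfrak S^r$ norm at most $Ck^{(d-1)/r}[a][b]$. For $r<\infty$ this follows from (2.3), Hölder's inequality and (T4). For $r=\infty$ it follows directly from (T1). Now apply (2.2). The last assertion is the case $q=q'=d+1$. ∎

### 2.3. The scattering matrix

For $Q\in\mathcal V$ the wave operators exist and are complete [IS, Theorem 1.3, Proposition 1.4]. As in [BP1], the scattering matrix at an individual energy is given by the standard stationary formula [Y3], which we now recall.

Write $Q=\tau kU$ with $\tau>0$, and put $a=|U|^{1/2}$, $J=\operatorname{sgn}U$ and $b=Ja$. We call $a,b$ the *factors* of $U$. The formula is
$$
Sf=f-i\tau Y_b^*h,\qquad\text{where}\quad Ah=Y_af,\quad A=I+\tau K_{a,b}.\tag{2.4}
$$
It is invariant under scaling:
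$$
S(k;Q)=S\big(kL;L^2Q(L\,\cdot)\big),\qquad L>0.\tag{2.5}
$$

We do not need to know that $A$ is invertible. We have $K_{a,b}=K_{a,a}J$ and $\operatorname{Im}K_{a,a}=\frac12Y_aY_a^*$. If $A^*h=0$, pairing with $K_{a,a}^*h$ and taking imaginary parts gives $Y_a^*h=0$. By the Fredholm alternative, there is therefore a bounded operator $T$ with $AT=Y_a$.

Pairing $Ah=Y_af$ with $Jh$ gives $\operatorname{Im}\langle f,Y_b^*h\rangle=\frac\tau2\|Y_b^*h\|^2$. Hence $Sf$ does not depend on the choice of $h$, and $\|Sf\|=\|f\|$. The operator
$$
D:=\frac{S-I}{i\tau}=-Y_b^*T\tag{2.6}
$$
is compact, so $S$ is unitary.

### 2.4. Sequences of operators

Fix $1\le k_n\to\infty$ and $0<\tau_n\to\tau$. The $n$th term of any sequence of operators is formed with $k=k_n$. For a sequence $A=(A_n)$ put
$$
\sigma_t(A)=\limsup_{n\to\infty}\rho_{tk_n^{d-1}}(A_n).
$$
The first two inequalities in (2.2) pass to $\sigma_t$ whenever the quantities on the right are finite.

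Let $N(s;C)$ be the number of eigenvalues greater than $s$ of a compact self-adjoint operator $C$. For compact operators $D_n$ and a function $\mathsf d$ on lines, write $D\sim\mathsf d$ if, for all $s>0$ and $|\zeta|=1$, we have $\nu\{|\mathsf d|>s\}<\infty$ and
$$
\nu\{\operatorname{Re}\zeta\mathsf d>s\}\le\liminf_n\frac{N(s;\operatorname{Re}\zeta D_n)}{k_n^{d-1}}\le\limsup_n\frac{N(s;\operatorname{Re}\zeta D_n)}{k_n^{d-1}}\le\nu\{\operatorname{Re}\zeta\mathsf d\ge s\}.\tag{2.7}
$$

**Lemma 5.** *Suppose that $D^j\sim\mathsf d^j$ for each $j$. Suppose also that, as $j\to\infty$, $\mathsf d^j\to\mathsf d$ in measure and $\sigma_t(D-D^j)\to0$ for every $t>0$. Then $D\sim\mathsf d$.*

*Proof.* Let $0<\varepsilon<s/2$. Choose $j$ with $\sigma_\varepsilon(D-D^j)<\varepsilon$ and $\nu\{|\mathsf d-\mathsf d^j|>\varepsilon\}<\varepsilon$. In particular $\nu\{|\mathsf d|>s\}<\infty$. By Weyl's inequalities, the upper limit in (2.7) is at most $\nu\{\operatorname{Re}\zeta\mathsf d\ge s-2\varepsilon\}+3\varepsilon$. Likewise the lower limit is at least $\nu\{\operatorname{Re}\zeta\mathsf d>s+2\varepsilon\}-3\varepsilon$. Let $\varepsilon\to0$. ∎

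Define
$$
\mathsf d_U=\frac{e^{i\tau X_U}-1}{i\tau}\quad(\tau>0),\qquad\mathsf d_U=X_U\quad(\tau=0).
$$
Note that $|\mathsf d_U-\mathsf d_{U'}|\le|X_{U-U'}|$.

**Lemma 6.** *If the $S_n$ are unitary and $D_n=(S_n-I)/(i\tau_n)$ satisfies $D\sim\mathsf d_U$, then $S_n$ obeys the X-ray law with data $(k_n,\tau_n,U)$.*

*Proof.* Let $\tau>0$. By monotonicity in $s$, (2.7) gives $S-I\sim e^{i\tau X_U}-1$. Every open arc whose closure omits $1$ has the form $\{|z|=1:\operatorname{Re}\zeta(z-1)>s\}$ with $|\zeta|=1$ and $s>0$. So the normalised counting measures converge on every such arc whose endpoints are not atoms of the limit. This proves the law.

Let $\tau=0$. The eigenvalues of $\operatorname{Re}D_n$ are $\tau_n^{-1}\sin\theta_{n,j}$, and those of $\operatorname{Im}D_n$ are $\tau_n^{-1}(1-\cos\theta_{n,j})$. Since $X_U$ is real, (2.7) with $\zeta=-i$ shows that only $o(k_n^{d-1})$ phases satisfy $1-\cos\theta_{n,j}>\tau_n$. For the other nonzero phases, $\sin\theta_{n,j}/\theta_{n,j}\to1$ uniformly. Taking $\zeta=\pm1$ gives
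$$
k_n^{1-d}\#\{j:\pm\theta_{n,j}>s\tau_n\}\to\nu\{\pm X_U>s\}
$$
at every continuity point $s>0$ of the right side. Since $X_U$ is finite almost everywhere, this proves the law. ∎

## 3. A calculus with Volterra symbols

Fix a ball $\Omega$. Consider bounded sequences of operators on $L^2(\mathbb R^d)$, with the supremum norm. Let $\mathcal I$ be the closed $*$-algebra generated by the sequences $(\lambda_nK_{a,b})$, where $a,b\in C_c^\infty(\Omega)$ are real and $\lambda_n\to\lambda$ is a convergent scalar sequence.

For each $\omega$, the coordinates $x=\eta+t\omega$ identify $L^2(\mathbb R^d)$ with $\int_{\omega^\perp}^\oplus L^2(\mathbb R)\,d\eta$. On the line $\ell$ write $a(t)=a(\eta+t\omega)$, and put
$$
(K_\ell h)(t)=\frac i2a(t)\int_{-\infty}^tb(s)h(s)\,ds .
$$

**Lemma 7.** *There are $*$-homomorphisms $P\mapsto P_\ell$ from $\mathcal I$ to the compact operators on $L^2(\mathbb R)$ that send $(\lambda_nK_{a,b})$ to $\lambda K_\ell$. The symbol $P_\ell$ is norm continuous in $\ell$, and the following hold.*

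*(i) For every $\omega$, $e^{-ik_n\omega\cdot x}P_ne^{ik_n\omega\cdot x}\to\int^\oplus P_{(\omega,\eta)}\,d\eta$ strongly.*

*(ii) If $P=P^*$, and $\varphi\ge0$ is continuous and vanishes near $0$, then*
$$
k_n^{1-d}\operatorname{Tr}\varphi(P_n)\to\int\operatorname{Tr}\varphi(P_\ell)\,d\nu(\ell).
$$

*Proof.* (i) If $\widehat F\in C_c^\infty$, then
$$
\big(e^{-ik\omega\cdot x}Ge^{ik\omega\cdot x}F\big)(x)=\frac i2\int_0^\infty(2\pi)^{-d/2}\int e^{i(x-t\omega)\cdot\xi-it|\xi|^2/(2k)}\widehat F(\xi)\,d\xi\,dt .
$$
For $x\in\Omega$ and large $k$ and $t$, the $\xi$-gradient of the phase has length at least $t/4$ on $\operatorname{supp}\widehat F$. So the inner integral is $O(\langle t\rangle^{-2})$, uniformly in large $k$. By dominated convergence, the expression tends in $L^2(\Omega)$ to $\frac i2\int_0^\infty F(x-t\omega)\,dt$.

This extends to all $F\in\mathcal B$ by density. Here we use (T1) and the inequality $\int\|F(t\omega+\cdot)\|_{L^2(\omega^\perp)}dt\le C\|F\|_{\mathcal B}$. The same argument applies to $G^*$.

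Thus (i) holds for the generators and their adjoints, and hence for $*$-polynomials in them. For such polynomials, (i) and continuity in $\ell$ give $\|P_\ell\|\le\sup_n\|P_n\|$. So the symbol is well defined, and both the symbol and (i) extend to $\mathcal I$.

(ii) Let $\Pi_{n,M}$ be the Fourier projection onto $\{||\xi|-k_n|\le M\}$. We claim that every $P\in\mathcal I$ satisfies
$$
\lim_{t\to\infty}\sigma_t(P)=0,\qquad\lim_{M\to\infty}\limsup_n\|P_n(I-\Pi_{n,M})\|=0 .\tag{3.1}
$$
Both properties survive sums, products and norm limits. So it suffices to check them for $K_{a,b}$ and its adjoint.

The first follows from the last assertion of Lemma 4. For the second, choose a Schwartz function $b'$ with $\sup\langle x\rangle|b-b'|<\varepsilon$ and with $\widehat{b'}$ supported in a ball $B_{M_0}$. By (T1), $\|aG(b-b')\|\le C\varepsilon$. Since $k/||\xi|^2-k^2|\le1/||\xi|-k|$, we have for $M>M_0$
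$$
\|aGb'(I-\Pi_{n,M})\|\le\frac{\|a\|_\infty\|b'\|_\infty}{M-M_0}.
$$
The adjoint is treated in the same way. This proves (3.1).

Let $W=\varphi(P)^{1/2}\in\mathcal I$. The first part of (3.1), applied to $P$, gives $\operatorname{rank}W_n=O(k_n^{d-1})$. The second part, applied to $W$, then gives
$$
\lim_{M\to\infty}\limsup_nk_n^{1-d}\|W_n(I-\Pi_{n,M})\|_{\mathfrak S^2}^2=0 .
$$
Since $W_n=W_n\mathbf 1_\Omega$,
$$
\|W_n\Pi_{n,M}\|_{\mathfrak S^2}^2=(2\pi)^{-d}\int_{\mathbb S^{d-1}}\int_{-M}^M\big\|W_n(\mathbf 1_\Omega e^{i(k_n+s)\omega\cdot x})\big\|^2(k_n+s)^{d-1}ds\,d\omega .
$$
Divide by $k_n^{d-1}$. By (i) and bounded convergence, the limit as $n\to\infty$ is
$$
\int\frac1{2\pi}\int_{-M}^M\|W_\ell(\mathbf 1_\Omega e^{ist})\|^2ds\,d\nu(\ell).
$$
As $M\to\infty$, this increases to $\int\|W_\ell\|_{\mathfrak S^2}^2d\nu=\int\operatorname{Tr}\varphi(P_\ell)\,d\nu$. Since $\operatorname{Tr}\varphi(P_n)=\|W_n\Pi_{n,M}\|_{\mathfrak S^2}^2+\|W_n(I-\Pi_{n,M})\|_{\mathfrak S^2}^2$, (ii) follows. ∎

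The next lemma constructs an approximate inverse of $A_n$. Its bound (ii) does not depend on the smoothness of $a$ and $b$, which is what allows the passage to rough potentials.

**Lemma 8.** *Let $a,b\in C_c^\infty(\Omega)$ be real, and let $A_n=I+\tau_nK_{a,b}$. There is $R\in I+\mathcal I$ such that:*

*(i) $I-R_nA_n$ and $I-A_nR_n$ have rank $o(k_n^{d-1})$;*

*(ii) $\sigma_{2t}(R-I)\le\sigma_t(A-I)$ for every $t>0$;*

*(iii) $-Y_b^*RY_a\sim\mathsf d_{ab}$.*

*Proof.* On a line $\ell$ put $E(t)=\exp\big(-\frac{i\tau}2\int_{-\infty}^tab\big)$, so that $|E|=1$. The equation $(I+\tau K_\ell)h=f$ is a first order linear differential equation for $\int_{-\infty}^tbh$. Solving it gives
$$
A_\ell^{-1}=I-\tau EK_\ell E^{-1},\qquad A_\ell^{-1}a=Ea .\tag{3.2}
$$
Choose $\delta\in(0,1/2)$ with $\|A_\ell^{-1}\|\le1/(2\delta)$ for all $\ell$, and define
$$
R=\max(A^*A,\delta^2)^{-1}A^* .
$$
Then $R\in I+\mathcal I$ and $R_\ell=A_\ell^{-1}$.

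(i) The rank of $I-R_nA_n$ is $N(1-\delta^2;I-A_n^*A_n)$. The symbol of $I-A^*A$ is at most $1-4\delta^2$. So this rank is $o(k_n^{d-1})$ by Lemma 7(ii). For $I-A_nR_n$, use $AA^*$ instead.

(ii) By (3.2), the symbols of $|R-I|$ and $|A-I|$ are unitarily equivalent. Let $s>s'>\sigma_t(A-I)$. Apply Lemma 7(ii) to both sequences, with $\mathbf 1_{(s,\infty)}\le\varphi\le\mathbf 1_{(s',\infty)}$. This gives
$$
\limsup_nk_n^{1-d}N(s;|R_n-I|)\le\limsup_nk_n^{1-d}N(s';|A_n-I|)\le t .
$$
Hence $\sigma_{2t}(R-I)\le s$.

(iii) Let $c,c'\in\{a,b\}$. On each line define $y_c:\mathbb C\to L^2(\mathbb R)$ by $y_c1=c/\sqrt2$. The sequence $Y_cY_{c'}^*=-i(K_{c,c'}-K_{c',c}^*)$ belongs to $\mathcal I$ and has symbol $y_cy_{c'}^*$.

Put $D'=-Y_b^*RY_a$. Every nonempty product of factors $D'$ and $D'^*$ has the form $Y_c^*MY_{c'}$ with $M\in\mathbb CI+\mathcal I$. By Lemma 7(i) and bounded convergence,
$$
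k_n^{1-d}\operatorname{Tr}(Y_c^*M_nY_{c'})=\frac{(2\pi)^{1-d}}2\int\big\langle M_n(c'e^{ik_n\omega\cdot x}),ce^{ik_n\omega\cdot x}\big\rangle\,d\omega\;\to\;\int y_c^*M_\ell\,y_{c'}\,d\nu .
$$
The last integrand is the corresponding product of the scalar $-y_b^*A_\ell^{-1}y_a$ and its complex conjugate. By (3.2), this scalar equals
$$
-\frac12\int abE\,dt=\mathsf d_{ab}(\ell).
$$
Consequently
$$k_n^{1-d}\operatorname{Tr}(\operatorname{Re}\zeta D'_n)^m\to\int(\operatorname{Re}\zeta\mathsf d_{ab})^md\nu,\qquad m\ge1.$$

Let $\lambda_{n,j}$ be the eigenvalues of $\operatorname{Re}\zeta D_n'$. They are uniformly bounded by (T1). So the finite measures $k_n^{1-d}\sum_j\lambda_{n,j}^2\delta_{\lambda_{n,j}}$ converge weakly to $\lambda^2$ times the distribution of $\operatorname{Re}\zeta\mathsf d_{ab}$. This gives (2.7). ∎

## 4. Proof of Theorem 1

By Lemma 6, Theorem 1 follows from part (ii) of the next proposition. Finiteness of $\nu\{|X_U|>s\}$ follows by approximating $U$ in $\mathcal V$ by $C_c^\infty$ functions.

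**Proposition 9.** *Let $U_n\to U$ in $\mathcal V$. Let $a_n,b_n,A_n,T_n,D_n$ be the objects in (2.4) and (2.6) for the potential $\tau_nk_nU_n$.*

*(i) For every $t>0$ there is $C_t$ such that*
$$\sigma_{t+t'}(Z)\le C_t\,\sigma_{t'}(AZ)$$
*for all $t'>0$ and all sequences $Z$ of bounded operators with values in $L^2(\mathbb R^d)$.*

*(ii) $D\sim\mathsf d_U$.*

*Proof.* Let $a,b$ be the factors of $U$. Since $|a_n-a|^2\le|b_n-b|^2\le2|U_n-U|$, we have $a_n\to a$ and $b_n\to b$ in $\mathcal W$. Choose real $a^j,b^j\in C_c^\infty$ with $a^j\to a$ and $b^j\to b$ in $\mathcal W$. Let $A^j$ and $R^j$ be the sequences given by Lemma 8 for $a^j,b^j$.

Call a family of sequences $Z^j$ *controlled* if $\sup_j\sigma_t(Z^j)<\infty$ for every $t>0$. Call it *negligible* if $\sigma_t(Z^j)\to0$ as $j\to\infty$ for every $t>0$. Sums of negligible families are negligible, and so are products of a negligible family with controlled ones.

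By Lemmas 4 and 8(ii), the families $Y_{b_n}$, $Y_{a^j}$ and $R^j$ are controlled. By Lemmas 4 and 8(i), the families
$$
Y_{a_n}-Y_{a^j},\quad Y_{b_n}-Y_{b^j},\quad A-A^j,\quad I-R^jA^j,\quad I-A^jR^j
$$
are negligible.

(i) The family $I-R^jA=(I-R^jA^j)+R^j(A^j-A)$ is negligible. Fix $j$ with $\sigma_{t/2}(I-R^jA)<1/2$. For large $n$,
$$
R_n^jA_n=I+E_n+F_n,\qquad\|E_n\|\le\tfrac12,\quad\operatorname{rank}F_n\le\tfrac t2k_n^{d-1}.
$$
Hence $Z_n=(I+E_n)^{-1}(R_n^jA_nZ_n-F_nZ_n)$, and therefore
$$\sigma_{t+t'}(Z)\le2\sigma_{t/2}(R^j)\,\sigma_{t'}(AZ).$$

(ii) Since $A_nT_n=Y_{a_n}$,
$$
A(T-R^jY_{a^j})=(Y_{a_n}-Y_{a^j})+(I-A^jR^j)Y_{a^j}+(A^j-A)R^jY_{a^j}.
$$
The right side is negligible. By (i), so is $T-R^jY_{a^j}$. Put $D^j=-Y_{b^j}^*R^jY_{a^j}$. Then
$$
D-D^j=-Y_{b_n}^*(T-R^jY_{a^j})-(Y_{b_n}-Y_{b^j})^*R^jY_{a^j}
$$
is negligible.

Lemma 8(iii) gives $D^j\sim\mathsf d_{a^jb^j}$. Also $a^jb^j\to U$ in $\mathcal V$, so $\mathsf d_{a^jb^j}\to\mathsf d_U$ in measure. Lemma 5 completes the proof. ∎

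## 5. Proof of Theorem 2

### 5.1. Rescaling

Put
$$
U_n(x)=L_n^\alpha V(L_nx),\qquad Q_n=\tau_n\kappa_nU_n=g_nL_n^2V(L_n\,\cdot).
$$
By (2.5), $S(k_n;g_nV)=S(\kappa_n;Q_n)$. From now on $G$, $\Phi$, $\sigma_t$ and $\sim$ refer to the frequency $\kappa_n$. We drop the index $n$ from $g$, $L$, $\kappa$ and $Q$.

We have $|U_n|\le C|x|^{-\alpha}$, and $|x|^\alpha(U_n-U)\to0$ uniformly outside any ball $B_r$. Since $\alpha>1$,
$$
U_n\mathbf 1_{\{|x|>r\}}\to U\mathbf 1_{\{|x|>r\}}\quad\text{in }\mathcal Y\text{ for every }r>0 .\tag{5.1}
$$

If $\alpha<2$, then $\alpha p_0<d$, provided we choose $p_0$ close to $1$ when $d=2$. By dominated convergence, $U_n\to U$ in $L^{p_0}(B_1)$. Thus $U_n\to U$ in $\mathcal V$, and Theorem 1 proves case (a).

Assume from now on that $\alpha\ge2$ and that (b) or (c) holds. Then
$$
gL^{2-\alpha}=\tau_n\kappa\le C\kappa,\qquad L\le C\kappa,\qquad\tau_n^{-1}=\frac{\kappa^{\alpha-1}}{gk_n^{\alpha-2}}\le C\kappa^{\alpha-1}.\tag{5.2}
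$$
We shall show that removing the potential from a small ball changes $D_n$ by an operator of small rank plus one of small norm.

Let $a_n,b_n,T_n,D_n$ be as in Section 2.3, for the potential $Q$. For $f\in L^2(\mathbb S^{d-1})$ put
$$
u=\Phi^*f-\tau_nGb_nT_nf .
$$
Then $a_nu=T_nf$, $U_nu\in\mathcal B$, and
$$
u=\Phi^*f-\tau_nGU_nu,\qquad(-\Delta+Q-\kappa^2)u=0,\qquad D_nf=-\Phi U_nu .\tag{5.3}
$$
Since $Q$ is bounded, $u\in H^2_{\rm loc}\cap C^1$.

### 5.2. An estimate away from the origin

**Lemma 10.** *For every $\varepsilon\in(0,1/4)$ there is $C_\varepsilon$ such that, for all large $n$ and all $f$,*
$$
\int_{\varepsilon<|x|<1}\big(|u|^2+\kappa^{-2}|\partial_ru|^2\big)\,dx\le C_\varepsilon\|f\|^2 .
$$

*Proof.* Constants may depend on $\varepsilon$, but not on $n$ or $f$.

*Step 1: weights.* Put $w(r)=r^2$ for $r\le1$ and $w(r)=3-2/r$ for $r\ge1$. Then $w\in C^1$, $w\le3$, $w'>0$ and $(w/r^2)'\le0$.

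Choose smooth functions $\chi_0\ge0$ and $\chi_1>0$ as follows. Let $\chi_0=1$ on $[0,\varepsilon/2]$ and $\chi_0=0$ on $[\varepsilon,\infty)$. Let $\chi_1=1$ on $[0,1]$ and $\chi_1=1/r$ on $[2,\infty)$. For a small constant $c>0$ and a large constant $\lambda\ge2$, both fixed below, put
$$
P(r)=c\kappa\chi_0(r)\big(2-(1+Lr)^{-1/2}\big)+\lambda\chi_1(r),\qquad\phi(r)=-\int_r^\infty\frac{P(s)}s\,ds,
$$
$$
M=(\phi')^2-\phi''=r^{-2}(P^2+P-rP').
$$
On $[\varepsilon,\infty)$, the functions $\phi$ and $\phi'$ are bounded and independent of $n$, and they tend to zero at infinity.

*Step 2: an energy identity.* Let $z(r)=e^{\phi(r)}r^{(d-1)/2}u(r\,\cdot)\in L^2(\mathbb S^{d-1})$, and let
$$\Lambda=-\Delta_{\mathbb S^{d-1}}+\tfrac14(d-1)(d-3)\ge-\tfrac14 .$$
The differential equation in (5.3) becomes
$$
z''=2\phi'z'+(r^{-2}\Lambda+Q-\kappa^2-M)z .
$$
Put $(Q_1,Q_2)=(0,Q)$ in case (b), and $(Q_1,Q_2)=(Q,0)$ in case (c). The function
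$$
\mathcal E(r)=\|z'\|^2+\big\langle(\kappa^2+M-Q_1-r^{-2}\Lambda)z,z\big\rangle
$$
is locally absolutely continuous on $(0,\infty)$. Differentiate $w\mathcal E$, using the equation for $z$ and the inequality $-(w/r^2)'\Lambda\ge\frac14(w/r^2)'$. This gives
$$
(w\mathcal E)'\ge\mathsf A\|z'\|^2+\mathsf B\|z\|^2-\langle\partial_r(wQ_1)z,z\rangle+2w\operatorname{Re}\langle Q_2z,z'\rangle,\tag{5.4}
$$
where
$$
\mathsf A=w'+4wP/r,\qquad\mathsf B=\kappa^2w'+(wM)'+\tfrac14(w/r^2)' .
$$

*Step 3: the coefficients.* For $r\le1$ we have $\mathsf B=2\kappa^2r+2PP'-rP''$.

On $(0,\varepsilon/2]$ put $s=Lr$. There $P\ge c\kappa$, $P'=\frac12c\kappa L(1+s)^{-3/2}$ and $P''<0$. Hence
$$
\mathsf A\ge4c\kappa r,\qquad\mathsf B\ge c^2\kappa^2L(1+s)^{-3/2}\qquad(r\le\varepsilon/2).\tag{5.5}
$$

On $[\varepsilon/2,\varepsilon]$, the first two derivatives of $(1+Lr)^{-1/2}$ are bounded independently of $L$. So
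$$|2PP'-rP''|\le Cc^2\kappa^2+C_{c,\lambda}\kappa,$$
with $C$ depending only on $\varepsilon$. Fix $c$ so that $Cc^2\le\varepsilon/4$.

On $[\varepsilon,\infty)$, the function $\mathsf B-\kappa^2w'$ is independent of $n$ and is $O(r^{-3})$.

Therefore, for each fixed $\lambda$ and all large $n$,
$$
\mathsf A\ge c'\lambda r^{-2},\qquad\mathsf B\ge\tfrac12\kappa^2w'\ge c'\kappa^2r^{-2}\qquad(r\ge\varepsilon/2),\tag{5.6}
$$
where $c'>0$ does not depend on $\lambda$.

*Step 4: absorbing the potential.* In case (b) we show that $(wQ)^2\le\mathsf A\mathsf B/4$. For $r\ge\varepsilon/2$ we have $w|Q|\le C\kappa r^{-2}$. So the claim follows there from (5.6), once $\lambda$ is fixed large enough. For $r\le\varepsilon/2$ we have $w|Q|\le Cgs^2(1+s)^{-\alpha}$ and $s\le L$. By (5.5) and (5.2),
$$
\frac{(wQ)^2}{\mathsf A\mathsf B}\le C\frac{g^2(1+s)^{9/2-2\alpha}}{\kappa^3}\le C\frac{g^2+\kappa^2L^{1/2}}{\kappa^3}\to0 .
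$$

In case (c) we show that $|\partial_r(wQ)|\le\mathsf B/2$. For $r\ge\varepsilon/2$ the left side is at most $C\kappa r^{-3}$, which suffices by (5.6). For $r\le\varepsilon/2$ it is at most $CgL(1+s)^{1-\alpha}$. By (5.5) and (5.2),
$$
\frac{|\partial_r(wQ)|}{\mathsf B}\le C\frac{g(1+s)^{5/2-\alpha}}{\kappa^2}\le C\frac{g+\kappa L^{1/2}}{\kappa^2}\to0 .
$$

In both cases, (5.4) gives for large $n$
$$
(w\mathcal E)'\ge\tfrac12\big(\mathsf A\|z'\|^2+\mathsf B\|z\|^2\big)\ge0 .\tag{5.7}
$$

*Step 5: boundary terms.* As $r\to0$ we have $w\mathcal E\to0$, because $u\in C^1$ and $e^\phi\le r^2$ for $r\le1$.

By unitarity, $\tau_n\|\Phi U_nu\|=\|(S-I)f\|\le2\|f\|$. Also $\nabla\Phi^*f=i\kappa\Phi^*(\omega f)$. So (5.3) and (T1) give
$$
\limsup_{R\to\infty}\frac1R\int_{B_R}\big(|\nabla u|^2+\kappa^2|u|^2\big)\,dx\le C\kappa^2\|f\|^2 .
$$
For fixed $n$ and large $r$, we have $\mathcal E(r)\le C\int_{|x|=r}(|\nabla u|^2+\kappa^2|u|^2)$ with an absolute constant $C$. Hence
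$$\liminf_{r\to\infty}w\mathcal E\le C\kappa^2\|f\|^2.$$
Integrating (5.7) and using (5.6), we obtain
$$\int_\varepsilon^1\big(\|z'\|^2+\kappa^2\|z\|^2\big)\,dr\le C\kappa^2\|f\|^2.$$
Since $\phi$ and $\phi'$ are bounded on $[\varepsilon,1]$ independently of $n$, the lemma follows. ∎

### 5.3. Removing the core

Fix $\varepsilon\in(0,1/4)$. Let $\tilde a,\tilde b,\tilde A,\tilde T,\tilde D$ be the objects of Section 2.3 with $U_n$ replaced by $U_n\mathbf 1_{\{|x|>3\varepsilon\}}$. By (5.1), Proposition 9 applies to them. In particular,
$$\tilde D\sim\mathsf d_{U\mathbf 1_{\{|x|>3\varepsilon\}}}.$$

Take a radial $\chi\in C_c^\infty(B_{2\varepsilon})$ with $\chi=1$ on $B_\varepsilon$. Define $F=F_1+F_2$ by
$$
F_1f=-(\tau_n\kappa)^{-1}[\Delta,\chi]u,\qquad F_2f=(\mathbf 1_{B_{3\varepsilon}}-\chi)U_nu .
$$
The function $F_1f$ is supported in $B_{2\varepsilon}$, and $F_2f$ vanishes outside $B_{3\varepsilon}$. Lemma 10 and (5.2) give
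$$
\|F_1\|\le C\kappa^{\alpha-1},\qquad\|F_2\|\le C .\tag{5.8}
$$

By (5.3),
$$
U_nu=\tilde b\tilde au+Ff-(\tau_n\kappa)^{-1}(-\Delta-\kappa^2)(\chi u).
$$
The last term is annihilated by $\Phi$. It is also annihilated by $\tilde aG$, because $G(-\Delta-\kappa^2)(\chi u)=\kappa\chi u$ and $\tilde a\chi=0$. Put $Zf=\tilde au-\tilde Tf$. Then (5.3) yields
$$
\tilde AZ=-\tau_n\tilde aGF,\qquad D-\tilde D=-Y_{\tilde b}^*Z-\Phi F .\tag{5.9}
$$

Let $\Pi$ be the projection, in the angular variable, onto spherical harmonics of degree at most $8\varepsilon\kappa$. It commutes with $G$ and $\Phi$. For large $n$, these harmonics span a space of dimension at most $t_\varepsilon\kappa^{d-1}$, where $t_\varepsilon=C_d\varepsilon^{d-1}$.

*Low angular momenta.* Clearly $\Phi\Pi F$ has rank at most $t_\varepsilon\kappa^{d-1}$. The same is true of $\tilde aG\Pi F$. Indeed, outside $B_{3\varepsilon}$, each spherical harmonic component of $GFf$ is a multiple of one fixed outgoing Hankel solution.

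*High angular momenta.* Let $\|h\|=1$, and let $z$ be either $(I-\Pi)G^*\tilde ah$ or $(I-\Pi)\Phi^*h$. By (T1), $\|z\|_{L^2(B_{4\varepsilon})}\le C$. The function $e=(-\Delta-\kappa^2)z$ vanishes in $B_{3\varepsilon}$ and satisfies $\|e\|_2\le C\kappa$.

Let $\beta\in C_c^\infty(B_{4\varepsilon})$ be real and radial. Since $z$ contains only harmonics of degree greater than $8\varepsilon\kappa$, we have $\|\nabla(\beta z)\|^2\ge4\kappa^2\|\beta z\|^2$. Integration by parts gives
$$
3\kappa^2\|\beta z\|^2\le\|\nabla(\beta z)\|^2-\kappa^2\|\beta z\|^2=\operatorname{Re}\langle\beta e,\beta z\rangle+\|z\nabla\beta\|^2 .
$$
Therefore
$$
\|\beta z\|\le\kappa^{-2}\|\beta e\|+\kappa^{-1}\|z\nabla\beta\| .
$$
Taking $\beta=1$ on $B_{3\varepsilon}$ gives $\|z\|_{L^2(B_{3\varepsilon})}=O(\kappa^{-1})$. Iterating with nested cutoffs supported in $B_{3\varepsilon}$ gives $\|z\|_{L^2(B_{2\varepsilon})}=O(\kappa^{-m})$ for every $m$. By duality and (5.8),
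$$
\|\tilde aG(I-\Pi)F\|+\|\Phi(I-\Pi)F\|\to0 .
$$

*Conclusion.* The two estimates together give $\sigma_{t_\varepsilon}(\tilde aGF)=\sigma_{t_\varepsilon}(\Phi F)=0$. The first identity in (5.9) and Proposition 9(i) give $\sigma_{2t_\varepsilon}(Z)=0$. The second identity and Lemma 4 then give
$$
\sigma_{4t_\varepsilon}(D-\tilde D)=0 .
$$
The X-ray transforms of $U$ and $U\mathbf 1_{\{|x|>3\varepsilon\}}$ agree outside the set $\{|\eta|\le3\varepsilon\}$, which has measure $O(\varepsilon^{d-1})$. Letting $\varepsilon\to0$ and applying Lemma 5, we obtain $D\sim\mathsf d_U$. Lemma 6 completes the proof of Theorem 2. ∎
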